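\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\wa}{\mathrm{W}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\textup{env}}}
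\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}

\begin{document}

\title{The Graph of a Semi-Dirichlet Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a weak*-closed semi-Dirichlet algebra, modulo the common kernel of its weak*-continuous finite dimensional representations, is completely isometrically the free semigroupoid algebra of a directed graph with matrix algebras at the vertices. The proof requires only that minimal Shilov coextensions be unique. Thus the question of Davidson and Katsoulis, whether semi-Dirichlet algebras are tensor algebras, has an affirmative answer for dual algebras that are separated by such representations. For every semi-Dirichlet algebra it has an affirmative answer at the level of finite dimensional representation theory.

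We also obtain abstract characterizations of the Hardy algebras of $\wa$-correspondences and of the noncommutative analytic Toeplitz algebras, and we extend Wermer's embedding theorem to noncommutative Dirichlet and logmodular algebras.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this paper is to recover a tensor algebra from the semi-Dirichlet property alone. Let $\fA$ be a weak*-closed algebra such that $\fA^*\fA$ lies in the weak*-closure of $\fA+\fA^*$, and let $\fr(\fA)$ be the common kernel of its weak*-continuous finite dimensional representations. The main result (Theorem \ref{T:graph}) is that
\[
\fA/\fr(\fA)\simeq \fL_{\G,d}
\]
completely isometrically, where $\fL_{\G,d}$ is the free semigroupoid algebra of a directed graph $\G$ with a matrix algebra $M_{d_v}$ at each vertex $v$. We do not assume the existence of generators, of a grading, of an expectation or even of a character. Moreover the hypothesis can be weakened to the uniqueness of minimal Shilov coextensions.

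The first consequence concerns a question of Davidson and Katsoulis \cite{DK11}, who introduced semi-Dirichlet algebras and asked whether they are all tensor algebras. Kakariadis \cite{Kak13} showed that the polynomial algebra on two tangent discs is a counterexample. Further counterexamples were found among crossed products \cite{KR19}, limit algebras \cite{KR16} and matrix function algebras \cite{HKR23}. We show that no counterexample can be detected by its finite dimensional representations. Every semi-Dirichlet algebra $\A$ maps to some $\fL_{\G,d}$ with weak*-dense image of the unit ball, and the two algebras have the same finite dimensional representations (Theorem \ref{T:norm}). In particular every finite dimensional semi-Dirichlet algebra is a tensor algebra (Corollary \ref{C:fd}). For incidence algebras, results of this kind are found in \cite[Chapter 5]{MS95} and \cite[Section 8]{DK11}.

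The second consequence is a converse to the uniqueness of the minimal isometric dilation, which is due to Sz.-Nagy for contractions, to Popescu \cite{Pop89} for row contractions and to Muhly and Solel \cite{MS98} for tensor algebras. Among dual algebras with $\fr(\fA)=0$, uniqueness characterizes the algebras $\fL_{\G,d}$, and the antisymmetric ones are precisely the noncommutative analytic Toeplitz algebras (Corollary \ref{C:graph}). We also characterize the Hardy algebras \cite{MS04} of arbitrary $\wa$-correspondences (Corollary \ref{C:hardy}). The closest earlier results are the structure theorems for free semigroup and free semigroupoid algebras \cite{DDL19,DKP01,DKS01}, in which the generators are given in advance, and Ji's construction of generators for type 1 subdiagonal algebras \cite{Ji19}.

Finally we turn to Dirichlet algebras. Wermer \cite{Wer60} proved that a nontrivial Gleason part of a Dirichlet uniform algebra is an analytic disc, and Hoffman \cite{Hof62} and Lumer \cite{Lum64} weakened the hypothesis. Blecher and Labuschagne \cite{BL19} constructed a Wermer embedding function for antisymmetric finite subdiagonal algebras, assuming that the part of the trace is nontrivial. We prove that the graph of any Dirichlet or logmodular operator algebra is a disjoint union of paths and cycles (Theorem \ref{T:dirichlet}). The paths give nest algebras and the cycles give analytic discs of representations. This contains Wermer's theorem, and it extends to arbitrary Dirichlet algebras the link with Hilbert bimodules that was found in \cite{Kak13} for tensor algebras.

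The paper is organized as follows. Section \ref{S:pre} fixes the terminology. In Section \ref{S:hardy} we attach a Hardy algebra to every ideal whose quotient is a von Neumann algebra. The main difficulty is to find such an ideal, since a finite dimensional quotient of $\fA$ is usually not a $\ca$-algebra, even when it is simple. This is done in Section \ref{S:graph} by a fixed point argument in a Krein space. Section \ref{S:app} contains the applications, and an example showing that the main result fails for infinite dimensional irreducible representations.

\section{Preliminaries}\label{S:pre}

Our reference for dual operator algebras and $\wa$-modules is \cite{BLM04}. Algebras and representations are unital, and ideals are two-sided. We write $[Y]$ for the closed linear span of a set $Y$ of vectors. Throughout, $\fA\subseteq\B(\cH)$ is a weak*-closed algebra. The symbol $\simeq$ denotes a completely isometric isomorphism that is a weak*-homeomorphism.

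A \emph{module} is a Hilbert space $L$ with a weak*-continuous representation of $\fA$. For $a\in\fA$ we also write $a$ for the operator on $L$, and $a^*$ for the adjoint of this operator. A \emph{morphism} is a bounded module map. We write $\Hom(L,L')$ for the space of morphisms, and $\Hom_*(L,L')$ for those whose adjoint is also a morphism. Then $\End_*(L)=\Hom_*(L,L)$ is a von Neumann algebra, and $L$ is \emph{irreducible} if $\End_*(L)=\bbC$. A closed subspace $H\subseteq L$ is \emph{coinvariant} if $a^*H\subseteq H$ for all $a\in\fA$. It is then a module by compression, and the projection $P_H\colon L\to H$ is a morphism. It is \emph{cyclic} if $[\fA H]=L$.

A \emph{Shilov module} is a module unitarily equivalent to an invariant subspace of a multiple of $\cH$ (compare \cite{DP89,MS95}). Submodules and direct sums of Shilov modules are Shilov. We say that $\fA$ has \emph{property \textup{(U)}} if the following holds:
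\begin{quote}
whenever $H$ and $H'$ are cyclic coinvariant subspaces of Shilov modules $L$ and $L'$, every unitary morphism $H\to H'$ extends to a unitary morphism $L\to L'$.
\end{quote}
As in \cite{DK11}, we call $\fA$ \emph{semi-$\sigma$-Dirichlet} if $\fA^*\fA$ is contained in the weak*-closure of $\fA+\fA^*$.

A norm-closed operator algebra $\A\subseteq\cenv(\A)$ is \emph{Dirichlet} if $\A+\A^*$ is dense in $\cenv(\A)$, and \emph{semi-Dirichlet} if $\A^*\A\subseteq\overline{\A+\A^*}$. It is \emph{logmodular} if the elements $a^*a$, with $a$ invertible in $\A$, are dense in the positive invertible elements of $\cenv(\A)$. We always identify $\A^{**}$ with the weak*-closure of $\A$ in the universal representation of $\cenv(\A)$. Property (U) for $\A^{**}$ then says exactly that each completely contractive representation of $\A$ has a unique minimal (that is, cyclic) Shilov coextension. The arguments for the next lemma come from \cite[Section 4]{DK11} and \cite{BL03}.

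\begin{lemma}\label{L:U}
Semi-$\sigma$-Dirichlet algebras have property \textup{(U)}. If $\A$ is semi-Dirichlet or logmodular, then $\A^{**}$ has property \textup{(U)}.
\end{lemma}
\begin{proof}
Let $u\colon H\to H'$ be as in (U), with $L$ and $L'$ inside $\cH^{(\kappa)}$. The normal unital completely positive maps $\varphi(s)=P_Hs^{(\kappa)}|_H$ and $\varphi'(s)=u^*P_{H'}s^{(\kappa)}u$ on $\B(\cH)$ agree on $\fA+\fA^*$. For $a,b\in\fA$ and $h,k\in H$ we have
\[
\sca{ah,bk}=\sca{\varphi(b^*a)h,k},\qquad \sca{auh,buk}=\sca{\varphi'(b^*a)h,k}.
\]
So $ah\mapsto auh$ defines the required extension as soon as $\varphi=\varphi'$ on $\fA^*\fA$. This holds if $\fA$ is semi-$\sigma$-Dirichlet. If $\A$ is semi-Dirichlet then $\A^{**}$ is semi-$\sigma$-Dirichlet, because multiplication is separately weak*-continuous.

Let $\A$ be logmodular. The maps $\varphi$ and $\varphi'$ restrict to the same homomorphism on $\A$, so the Schwarz inequality gives
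\[
\varphi(a^*a)\ge\varphi(a)^*\varphi(a)\ge\varphi'\big((a^*a)^{-1}\big)^{-1}
\]
for invertible $a\in\A$. By density $\varphi(e^{ts})\ge\varphi'(e^{-ts})^{-1}$ for all selfadjoint $s\in\cenv(\A)$ and all real $t$. Differentiating at $t=0$ gives $\varphi(s)=\varphi'(s)$, and normality completes the proof.
\end{proof}

\begin{lemma}\label{L:basic}
Suppose that $\fA$ has property \textup{(U)}, and let $H$ be a coinvariant subspace of a Shilov module $L$.
\begin{enumerate}
\item[\textup{(1)}] The subspace $[\fA H]$ reduces $L$.
\item[\textup{(2)}] If $H$ is cyclic, then every $t\in\End_*(H)$ extends uniquely to an element $\hat t\in\End_*(L)$, and $t\mapsto\hat t$ is a $*$-homomorphism.
\item[\textup{(3)}] If $H$ is cyclic, then $x\mapsto P_Hx$ is injective on every $\Hom_*(L',L)$, and $T\mapsto P_HT|_H$ is injective on $\End_*(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $H'=L\ominus[\fA H]$. Then $H\oplus H'$ is cyclic and coinvariant, and $1\oplus(-1)$ is a unitary morphism of it. Its unitary extension is $1$ on $[\fA H]$ and $-1$ on $[\fA H']$. These spaces are therefore orthogonal, so $H'$ is invariant.

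(2) A morphism is determined by its values on a cyclic subspace. The unitaries of $\End_*(H)$ extend by (U), and they span $\End_*(H)$.

(3) If $P_Hx=0$ then the morphism $x^*$ vanishes on $H$, so $x=0$. If $P_HT|_H=0$ then $\sca{Th,ak}=\sca{Ta^*h,k}=0$ for $h,k\in H$ and $a\in\fA$. Hence $TH=0$ and $T=0$.
\end{proof}

We need a standard distance formula, which goes back to Sarason \cite{Sar67}.

\begin{lemma}\label{L:dist}
Let $I$ be a weak*-closed ideal of $\fA$ and let $a\in M_r(\fA)$. Then $\|a+M_r(I)\|$ is the supremum of the norms of $a$ on the spaces $(L\ominus[IL])^r$, where $L$ ranges over the finitely generated Shilov modules.
\end{lemma}
\begin{proof}
Each $L\ominus[IL]$ is a completely contractive module annihilated by $I$, which gives one inequality. By duality, $\|a+M_r(I)\|$ is the supremum of $|\sca{ax,y}|$ over unit vectors $x,y\in(\cH^{(\infty)})^r$ with $y\perp M_r(I)x$. Given such $x=(x_i)$ and $y$, let $L=[\fA x_1+\dots+\fA x_r]$. Then $M_r(I)x$ is dense in the invariant subspace $[IL]^r$. Hence $\sca{ax,y}=\sca{PaPx,y}$, where $P$ is the projection onto $(L\ominus[IL])^r$.
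\end{proof}

Let $E$ be a $\wa$-correspondence over a von Neumann algebra $M$, possibly $E=0$. Its \emph{Hardy algebra} $H^\infty(E)$ is the weak*-closure of the tensor algebra on the Fock module $\F(E)$ \cite{MS04}. The elements with zero constant term form an ideal $H^\infty_0(E)$ with quotient $M$. A faithful normal representation of $M$ on $H$ induces a weak*-homeomorphic completely isometric representation of $H^\infty(E)$ on $\F(E)\otimes_MH$. There $H^\infty(E)$ is semi-$\sigma$-Dirichlet, since the creation operators satisfy $T_\xi^*T_\eta=\sca{\xi,\eta}\in M$.

A \emph{weighted graph} $(\G,d)$ is a directed graph of any cardinality together with a positive integer $d_v$ for each vertex $v$. It determines a $\wa$-correspondence over $\prod_vM_{d_v}$, namely the direct sum over the edges $e$ of the spaces of $d_{r(e)}\times d_{s(e)}$ matrices. We denote its Hardy algebra by $\fL_{\G,d}$. For $d\equiv1$ this is the free semigroupoid algebra of Kribs and Power \cite{KP04}. Every $\wa$-correspondence $E$ over $\prod_vM_{d_v}$ arises in this way: if $q_v\in M_{d_v}$ are minimal projections, the edges from $w$ to $v$ index an orthonormal basis of the Hilbert space $q_vEq_w$.

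The algebra $\fL_{\G,d}$ acts on $\bigoplus_\mu\bbC^{d_{r(\mu)}}$, where $\mu$ runs over the finite paths. The summands indexed by a path and by the paths that it prolongs span a finite dimensional coinvariant subspace. Compressing to finite sums of these subspaces, we see that $\fL_{\G,d}$ is completely normed by its weak*-continuous completely contractive finite dimensional representations.

\section{The Hardy Algebra of an Ideal}\label{S:hardy}

In this section $\fA$ has property (U), and $J$ is a weak*-closed ideal such that $\fA/J$ is completely isometrically isomorphic to a von Neumann algebra $M$. The quotient map $\sigma\colon\fA\to M$ is weak*-continuous, by the uniqueness of the predual of $M$. Let $J_n$ be the weak*-closed span of the products of $n$ elements of $J$, and put $J_\infty=\bigcap_nJ_n$.

For a Shilov module $L$ we write $L_0=L$, $L_n=[J_nL]$ and $L_\infty=\bigcap_nL_n$, and we set
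\[
\tp L=L\ominus L_1,\qquad L^\flat=[\fA\,\tp L],\qquad L^\natural=L\ominus L^\flat .
\]
The module $\tp L$ is contractive and is annihilated by $J$, so it is a normal $*$-representation of $M$. We write $\Hom_M$ for the intertwiners of such representations.

\begin{lemma}\label{L:top}
Let $L$ and $L'$ be Shilov modules.
\begin{enumerate}
\item[\textup{(1)}] The decomposition $L=L^\flat\oplus L^\natural$ is reducing, and $L^\natural=[JL^\natural]$.
\item[\textup{(2)}] Every $t\in\Hom_M(\tp L,\tp L')$ has a unique extension $\hat t\in\Hom_*(L,L')$ that vanishes on $L^\natural$. The assignment $t\mapsto\hat t$ preserves products and adjoints.
\item[\textup{(3)}] The map $\hat t$ sends $L_n\ominus L_{n+1}$ into $L'_n\ominus L'_{n+1}$, and $L_\infty$ into $L'_\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
The decomposition is reducing by Lemma \ref{L:basic}(1). Tops respect direct sums and $\tp L\subseteq L^\flat$, so $\tp L^\natural=0$. For (2), apply Lemma \ref{L:basic}(2) to $\tp L\oplus\tp L'\subseteq L^\flat\oplus L'^\flat$, with $t$ as an off-diagonal operator. Item (3) holds because both $\hat t$ and its adjoint preserve the filtrations.
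\end{proof}

The next proof combines the wandering subspace method of Wermer \cite{Wer60} with a form of the commutant theorem of Muhly and Solel \cite{MS04}.

\begin{theorem}\label{T:hardy}
The operator $M$-bimodule $J/J_2$ is completely isometrically isomorphic to a $\wa$-correspondence $E$ over $M$, and $\fA/J_\infty\simeq H^\infty(E)$.
\end{theorem}
\begin{proof}
\emph{Step 1: the model space.} By Lemma \ref{L:dist}, the tops of the Shilov modules separate the points of $M$. Taking a direct sum, we find a Shilov module $K=K^\flat$ such that $H=\tp K$ is a faithful representation of $M$. Any such $K$ will do. We identify $M$ with its image in $\B(H)$ and put
\[
H_n=\tp K_n=K_n\ominus K_{n+1},\qquad F=K\ominus K_\infty=\bigoplus_{n\ge0}H_n .
\]
Let $\pi$ be the direct sum of the representations of $M$ on the spaces $H_n$. Let $j$ and $j_n$ be the representations of $\fA$ on the coinvariant subspaces $F$ and $K\ominus K_n$.

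If $L$ is a Shilov module, then $\tp L$ embeds isometrically into a multiple of $H$. By Lemma \ref{L:top}, $L^\flat$ is a direct summand of a multiple of $K$, and $L\ominus L_n=L^\flat\ominus(L^\flat)_n$. Hence Lemma \ref{L:dist} gives
\begin{equation}\label{E:jn}
\|a+M_r(J_n)\|=\|j_n(a)\|\qquad(a\in M_r(\fA)).
\end{equation}
In particular $\ker j=J_\infty$.

\emph{Step 2: a commutant.} For $t\in\Hom_M(H,H_n)$ we have $\hat t\in\Hom_*(K,K_n)$. Viewed as a morphism of $K$, it maps $H_i$ into $H_{n+i}$ and preserves $K_\infty$. So $R_t=\hat t|_F$ commutes with $j(\fA)$. Moreover $R_s^*R_t=R_{s^*t}$ for $s,t\in\Hom_M(H,H_n)$. Let $\N\supseteq j(\fA)$ be the commutant of all the operators $R_t$, for all $n\ge0$.

Since $H$ is faithful, the spaces $tH$ span a dense subspace of $H_n$. For $T\in\N$ and $h\in H$ we have $Tth=R_tTh$, so $T$ is determined by $T|_H$. Conjugation by the unitaries $\bigoplus_nz^n1_{H_n}$, for $z\in\bbT$, preserves $\N$. Hence the Fourier components $T_m$ of $T$ lie in
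\[
\N_m=\{T\in\N: TH_i\subseteq H_{i+m}\text{ for all }i\},
\]
and $T$ is the weak*-limit of its Fej\'er sums. For $m<0$ the elements of $\N_m$ vanish on $H$, so $\N_m=0$. Note also that $j(a)_0=\pi(\sigma(a))$.

Let $T,T'\in\N_m$ and put $c=P_HT^*T'|_H$. The operators $R_t$ with $t\in M'=\Hom_M(H,H)$ form a selfadjoint family. Hence $c$ commutes with $M'$, that is, $c\in M$. For $s,t\in\Hom_M(H,H_n)$ and $h,k\in H$ we compute
\[
\sca{T'th,Tsk}=\sca{R_tT'h,R_sTk}=\sca{T's^*th,Tk}=\sca{cs^*th,k}=\sca{\pi(c)th,sk}.
\]
As $T^*T'$ has degree zero, this shows that $T^*T'=\pi(c)$. Therefore $\N_0=\pi(M)$ and $\N_m^*\N_m\subseteq\pi(M)$. In particular the weak*-closed bimodule $E=\N_1$ is a $\wa$-correspondence over $M$.

\emph{Step 3: $\N$ is the Hardy algebra.} For $m\ge1$ let $Y_m$ be the weak*-closed span of the operators
\[
j(x_1\cdots x_m)_m=j(x_1)_1\cdots j(x_m)_1\qquad(x_1,\dots,x_m\in J).
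\]
It is a right $\pi(M)$-submodule of $\N_m$. Since $K=[\fA H]$, we have $[Y_mH]=P_{H_m}K_m=H_m$. The projection $p$ onto $[Y_mF]$ lies in the weak*-closure of the $*$-algebra spanned by $Y_mY_m^*$. If $T\in\N_m$, then $pT\in Y_m$, because $Y_mY_m^*T\subseteq Y_m\pi(M)$. Also $T-pT$ is an element of $\N$ that vanishes on $H$, so $T=pT$. Thus $Y_m=\N_m$.

It follows that $\N$ is generated by $\pi(M)$ and $E$ as a weak*-closed algebra, and that
\[
\xi_1\otimes\dots\otimes\xi_m\otimes h\mapsto\xi_1\cdots\xi_mh
\]
defines a unitary from $\F(E)\otimes_MH$ onto $F$. This unitary carries the induced representation of $H^\infty(E)$ onto $\N$.

\emph{Step 4: $j$ is a complete quotient map onto $\N$.} Fix $n$. By \eqref{E:jn} and the Krein--\v Smulian theorem, $j_n(\fA)$ is weak*-closed. We show by downward induction on $m<n$ that it contains the compression of $\N_m$ to $K\ominus K_n$. For $m\ge1$, the components of $j(x_1\cdots x_m)$ of degree less than $m$ vanish. Those of degree greater than $m$ compress into $j_n(\fA)$ by induction. So $j_n(\fA)$ contains the compression of $j(x_1\cdots x_m)_m$, and hence that of $Y_m=\N_m$. For $m=0$ we argue in the same way with $j(a)$, $a\in\fA$. Thus $j_n(\fA)$ is the compression of $\N$.

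Let $T$ be a contraction in $M_r(\N)$. The distance in \eqref{E:jn} is attained, so there are contractions $a_n\in M_r(\fA)$ such that $j_n(a_n)$ is the compression of $T$. Any weak*-cluster point $a$ of $(a_n)$ is a contraction with $j(a)=T$. Therefore $\fA/J_\infty\simeq\N\simeq H^\infty(E)$.

Finally, $x+J_2\mapsto j(x)_1$ is a bimodule map of $J/J_2$ onto $E$. It is completely isometric by \eqref{E:jn} with $n=2$, since restriction to $H$ is completely isometric on $E$ by Step 2.
\end{proof}

\section{The Graph of an Operator Algebra}\label{S:graph}

We continue to assume that $\fA$ has property (U). A finite dimensional cyclic coinvariant subspace $H$ of a Shilov module $L$ will be called \emph{saturated} if
\[
\Hom(L',H)=P_H\Hom_*(L',L)\quad\text{for every Shilov module }L'.
\]
Finite dimensional modules are not assumed to be contractive.

\begin{lemma}\label{L:sat}
Let $N\ne0$ be a finite dimensional module. Then there is an invertible morphism $H\to N$, where $H$ is a saturated subspace of some Shilov module $L$.
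\end{lemma}
\begin{proof}
Fix $\zeta\in N$. The finitely many coordinates of $a\zeta$ are weak*-continuous functionals of $a$. So they can be written as $\sca{ax,y_i}$ with $x,y_i\in\cH^{(\infty)}$ and one common vector $x$. Then $ax\mapsto a\zeta$ extends to a morphism $[\fA x]\to N$. Summing over a basis of $N$, we obtain a surjective morphism $q\colon L\to N$ from a Shilov module. Replacing $L$ by the submodule generated by $q^*N=(\ker q)^\perp$, we may assume that $q^*N$ is cyclic.

For every pair $(L,q)$ with these properties, Lemma \ref{L:basic}(3) gives $\dim\End_*(L)\le(\dim N)^2$. Choose a pair for which this dimension is maximal, and put $H=q^*N$. Then $q|_H$ is an invertible morphism and $q=q|_HP_H$.

Let $L'$ be a Shilov module and $X\in\Hom(L',N)$. The row $[q\ X]\colon L\oplus L'\to N$ is a surjective morphism. The range $\{(q^*\zeta,X^*\zeta):\zeta\in N\}$ of its adjoint generates a submodule $L''$, which is reducing by Lemma \ref{L:basic}(1). So the coordinate maps satisfy $p\in\Hom_*(L'',L)$ and $p'\in\Hom_*(L'',L')$. The range of $p$ is dense, and the polar decomposition shows that $L''$ is unitarily equivalent to $L\oplus\ker p$. By maximality $\ker p=0$. As $\End_*(L'')$ is finite dimensional, $p^*p$ is invertible, and hence so is $p$. Now $x=(p'p^{-1})^*\in\Hom_*(L',L)$ satisfies $x^*q^*=X^*$, that is, $X=qx$. Thus $H$ is saturated.
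\end{proof}

The following lemma is the heart of the paper. For the disc algebra, it moves a finite set of points of the disc to a single point with multiplicity. Its averaging step is the classical one for groups preserving an indefinite form (see \cite{Phi61}), and the operator $\alpha^{-1}$ below is an analogue of the Crofoot transform \cite{Cro94}.

\begin{lemma}\label{L:key}
Let $H$ be a saturated subspace of a Shilov module $L$. Then $L$ has a cyclic coinvariant subspace $\widetilde H$ with $\dim\widetilde H=\dim H$ that is invariant under $\End_*(L)$.
\end{lemma}
\begin{proof}
Put $\M=\End_*(L)$ and $S=L\ominus H$, and let $\Theta\colon S\to L$ be the inclusion. For $T\in\M$ write $Z_T=P_HT|_H$, and let $\Z=\{Z_T:T\in\M\}$. By Lemma \ref{L:basic}(3), $T\mapsto Z_T$ is a linear bijection of $\M$ onto $\Z$, and it preserves adjoints.

\emph{Step 1: $\Z$ is a $\ca$-algebra.} The module $S$ is Shilov and $P_HT\Theta$ is a morphism. So there is a unique $\nu_T\in\Hom_*(S,L)$ with
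\[
P_HT\Theta=P_H\nu_T,
\]
and $\nu_T$ is linear in $T$. Define a morphism of $L$ by
\[
\Psi(Z_T)=T-\Theta\nu_{T^*}^* .
\]
Taking adjoints in the equation that defines $\nu_{T^*}$ gives $\nu_{T^*}^*h=\Theta^*Th$ for $h\in H$. Hence $\Psi(Z)|_H=Z$ for all $Z\in\Z$.

Conversely, let $\Phi$ be a morphism of $L$ with $\Phi H\subseteq H$. By saturation $P_H\Phi=P_HT$ for some $T\in\M$. So $\Phi|_H=Z_T$, and $\Phi=\Psi(Z_T)$ because $H$ is cyclic. Applying this to $\Phi=\Psi(Z)\Psi(Z')$ shows that $\Z$ is an algebra and that $\Psi$ is a unital homomorphism. Being selfadjoint, $\Z$ is a finite dimensional $\ca$-algebra.

\emph{Step 2: a representation on a Krein space.} The morphism $T\Theta-\nu_T$ takes values in $S$. Hence
\[
w_T=\Theta^*(T\Theta-\nu_T)-\nu_{T^*}^*\Theta
\]
is a morphism of $S$. The formula shows that $w_T^*=w_{T^*}$, so $w_T\in\End_*(S)$. Moreover $\Psi(Z_T)\Theta=\nu_T+\Theta w_T$. Therefore
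\begin{equation}\label{E:rho}
\Psi(Z)\begin{bmatrix}1&\Theta\end{bmatrix}=\begin{bmatrix}1&\Theta\end{bmatrix}\rho(Z),
\qquad\text{where}\quad
\rho(Z_T)=\begin{bmatrix}T&\nu_T\\-\nu_{T^*}^*&w_T\end{bmatrix}\in\End_*(L\oplus S).
\end{equation}
Left multiplication by $[1\ \Theta]$ is injective on $\End_*(L\oplus S)$. Indeed, if the two rows of such an operator satisfy $Y_1+\Theta Y_2=0$, then $P_HY_1=0$. So $Y_1=0$ by Lemma \ref{L:basic}(3), and then $Y_2=0$. It follows that $\rho$ is a unital homomorphism. With $\Sigma=1_L\oplus(-1_S)$, the matrix in \eqref{E:rho} gives $\rho(Z^*)=\Sigma\rho(Z)^*\Sigma$. Consequently $\rho(u)^*\Sigma\rho(u)=\Sigma$ for every unitary $u\in\Z$.

\emph{Step 3: an invariant positive subspace.} Let $\Gamma=\int\rho(u)^*\rho(u)\,du$, where $du$ is Haar measure on the compact unitary group of $\Z$. This is a positive invertible element of $\End_*(L\oplus S)$. The operators $\Gamma^{1/2}\rho(u)\Gamma^{-1/2}$ are unitary, and they commute with the invertible selfadjoint operator $\Gamma^{-1/2}\Sigma\Gamma^{-1/2}$. Let $\cP_+$ and $\cP_-$ be the images under $\Gamma^{-1/2}$ of its positive and negative spectral subspaces. They are complementary, reducing for $\fA$ and invariant under $\rho(\Z)$. For the form $\sca{\Sigma\,\cdot\,,\cdot}$ they are orthogonal to each other, $\cP_+$ is uniformly positive and $\cP_-$ is uniformly negative.

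By uniform positivity, $\cP_+$ is the graph of an operator $\mu$ with $\|\mu\|<1$ from a closed subspace of $L$ into $S$. If $x\in L$ is orthogonal to the domain of $\mu$, then $(x,0)$ is $\Sigma$-orthogonal to $\cP_+$. So it lies in $\cP_-$, which forces $x=0$. Thus $\mu$ is defined on all of $L$, and $\mu\in\Hom_*(L,S)$ because its graph is reducing.

\emph{Step 4: the new subspace.} Put
\[
D=(1-\mu^*\mu)^{1/2}\in\M,\qquad V=\begin{bmatrix}1\\\mu\end{bmatrix}D^{-1},\qquad
\alpha=\begin{bmatrix}1&\Theta\end{bmatrix}V=(1+\Theta\mu)D^{-1}.
\]
Then $\alpha$ is an invertible morphism of $L$. The range of $V$ is $\cP_+$ and $V^*\Sigma V=1$. So $\rho(Z)V=V\rho_+(Z)$, where $\rho_+(Z)=V^*\Sigma\rho(Z)V\in\M$. By \eqref{E:rho},
\[
\Psi(Z)\alpha=\alpha\rho_+(Z).
\]
Hence $\rho_+\colon\Z\to\M$ is injective. Since the dimensions agree, it is onto.

Let $\widetilde H=\alpha^{-1}H$. This subspace is cyclic and has the same dimension as $H$. It is invariant under $\M$, because $\rho_+(Z)\alpha^{-1}h=\alpha^{-1}Zh$ for $h\in H$. Finally
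\[
\widetilde H^\perp=\alpha^*S=D^{-1}(1+\mu^*\Theta^*)\Theta S=D^{-1}(\Theta+\mu^*)S
\]
is the range of a morphism, so $\widetilde H$ is coinvariant.
\end{proof}

\begin{proposition}\label{P:centre}
Let $K$ be an irreducible Shilov module that has a nonzero finite dimensional coinvariant subspace. Then every such subspace $H$ of least dimension is saturated.
\end{proposition}
\begin{proof}
By Lemma \ref{L:basic}(1), $H$ is cyclic. Apply Lemma \ref{L:sat} to $N=H$. We get a Shilov module $L$ with a saturated subspace of dimension $\dim H$, and a morphism $q\colon L\to H$ such that $\Hom(L',H)=q\Hom_*(L',L)$ for all Shilov modules $L'$. In particular $P_H=qx$ for some nonzero $x\in\Hom_*(K,L)$. As $K$ is irreducible, $x$ is a multiple of an isometry. Let $e\in\End_*(L)$ be its range projection.

Take $\widetilde H\subseteq L$ from Lemma \ref{L:key}. Then $e\widetilde H\subseteq\widetilde H$, and $e\widetilde H$ is a cyclic coinvariant subspace of $eL$. Since $eL$ is unitarily equivalent to $K$, minimality gives $\dim e\widetilde H\ge\dim H=\dim\widetilde H$. So $\widetilde H\subseteq eL$, and $e=1$ because $\widetilde H$ is cyclic. Thus $x$ is invertible and $q=P_Hx^{-1}$, which shows that $H$ is saturated.
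\end{proof}

We can now define the vertices. Let $(K_v)_{v\in\G^{(0)}}$ contain one module from each unitary equivalence class of modules as in Proposition \ref{P:centre}. These modules are finitely generated, so the classes form a set. Choose a nonzero coinvariant subspace $H_v\subseteq K_v$ of least dimension $d_v$, and let $\sigma_v\colon\fA\to\B(H_v)$ be the corresponding representation. Proposition \ref{P:centre} gives
\begin{equation}\label{E:delta}
\Hom(K_v,H_v)=\bbC P_{H_v},\qquad \Hom(K_w,H_v)=0\quad(w\ne v).
\end{equation}

Suppose that a Shilov module $L$ has a finite dimensional cyclic coinvariant subspace $H$. Then $\End_*(L)$ is finite dimensional by Lemma \ref{L:basic}(3), so $L$ is a finite sum of irreducible modules $eL$. Each of them contains the nonzero coinvariant subspace $eH$. Hence \emph{$L$ is a finite direct sum of modules $K_v$}. By Lemma \ref{L:sat}, every finite dimensional module $N$ is the image of such a sum under a morphism. Moreover $\Hom(K_v,N)\ne0$ only for the finitely many $v$ that occur in the module $L$ of that lemma.

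\begin{lemma}\label{L:vertices}
The representation $\sigma=\bigoplus_v\sigma_v$ is a complete quotient map of $\fA$ onto $M=\prod_v\B(H_v)$.
\end{lemma}
\begin{proof}
A nonzero submodule of $H_v$ receives a nonzero morphism from some $K_w$. By \eqref{E:delta} this morphism maps onto $H_v$. So the modules $H_v$ are simple, and by \eqref{E:delta} they are pairwise non-isomorphic. Let $\Lambda$ be a finite set of vertices. By the density theorem of Burnside and Jacobson, $\sigma_\Lambda=\bigoplus_{v\in\Lambda}\sigma_v$ maps $\fA$ onto $\bigoplus_{v\in\Lambda}\B(H_v)$. Put $I=\ker\sigma_\Lambda$.

Let $L$ be a finitely generated Shilov module. Then $N=L\ominus[IL]$ is finite dimensional, and as a module over $\fA/I$ it is algebraically a direct sum of modules $H_v$ with $v\in\Lambda$. Write $[\fA N]=\bigoplus_iK_{v_i}$. By \eqref{E:delta}, the morphism $P_N|_{K_{v_i}}$ is zero if $v_i\notin\Lambda$, and otherwise it vanishes on $K_{v_i}\ominus H_{v_i}$. Hence $N\subseteq\bigoplus_{v_i\in\Lambda}H_{v_i}$. So the norm of $a\in M_r(\fA)$ on $N^r$ is at most $\|\sigma_\Lambda(a)\|$. By Lemma \ref{L:dist}, $\sigma_\Lambda$ is a complete quotient map.

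Given a contraction $c\in M_r(M)$, choose for each $\Lambda$ a contraction $a_\Lambda\in M_r(\fA)$ with $\sigma_v(a_\Lambda)=c_v$ for all $v\in\Lambda$. Any weak*-cluster point $a$ of $(a_\Lambda)$ satisfies $\sigma(a)=c$.
\end{proof}

The ideal $\fr(\fA)$ of the Introduction is the intersection of the weak*-closed ideals of finite codimension. If $\fA$ has no nonzero finite dimensional modules, the graph in the next theorem is empty.

\begin{theorem}\label{T:graph}
Let $\fA$ be a weak*-closed algebra with property \textup{(U)}, for example a semi-$\sigma$-Dirichlet algebra. Then there is a weighted graph $(\G,d)$ such that
\[
\fA/\fr(\fA)\simeq\fL_{\G,d}.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{L:vertices}, Theorem \ref{T:hardy} applies to $J=\ker\sigma$. It gives $\fA/J_\infty\simeq H^\infty(E)$ for a $\wa$-correspondence $E$ over $\prod_vM_{d_v}$, that is, $\fA/J_\infty\simeq\fL_{\G,d}$. Since $\fr(\fL_{\G,d})=0$, we have $\fr(\fA)\subseteq J_\infty$. It remains to prove that $J_\infty\subseteq I$ for every weak*-closed ideal $I$ of finite codimension.

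Clearly $H_v\subseteq\tp K_v$. On the other hand, $\tp K_v$ is an orthogonal sum of copies of modules $H_w$, and the projection of $K_v$ onto each copy is a morphism. So $\tp K_v=H_v$ by \eqref{E:delta}. We may therefore take $K=\bigoplus_vK_v$ and $H=\bigoplus_vH_v$ in the proof of Theorem \ref{T:hardy}, whose notation $K_n$, $H_n$, $K_\infty$ we keep.

The coinvariant subspace $W=K\ominus[IK]$ is finite dimensional. Indeed, each $K_v\ominus[IK_v]$ is finite dimensional. If it is nonzero, then $K_v$ maps onto one of the finitely many simple $\fA/I$-modules, and this happens for finitely many $v$ only. As $H$ is cyclic, there are $a_1,\dots,a_m\in\fA$ such that
\begin{equation}\label{E:obs}
\|w\|^2\le\sum_{l=1}^m\|P_Ha_l^*w\|^2\qquad(w\in W).
\end{equation}

Fix $n$. The Shilov module $K_n^\natural$ has no nonzero finite dimensional coinvariant subspace. Such a subspace would generate a direct summand that is a sum of modules $K_v$, whereas $\tp K_n^\natural=0$. The projection of $W$ onto $K_n^\natural$ is coinvariant in $K_n^\natural$, so $W\perp K_n^\natural$.

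Choose partial isometries $t_i\in\Hom_M(H,H_n)$ whose ranges are orthogonal and span $H_n$. We regard the $\hat t_i$ as morphisms of $K$. They are partial isometries whose ranges are orthogonal and span $K_n^\flat$. They preserve $[IK]$, so $\hat t_i^{\,*}W\subseteq W$. Also $\hat t_i^{\,*}$ commutes with $a_l^*$, and $P_H\hat t_i^{\,*}=t_i^*P_{H_n}$. For $w\in W$, inequality \eqref{E:obs} now yields
\[
\|P_{K_n}w\|^2=\sum_i\|\hat t_i^{\,*}w\|^2
\le\sum_{l=1}^m\sum_i\|t_i^*P_{H_n}a_l^*w\|^2
=\sum_{l=1}^m\|P_{H_n}a_l^*w\|^2 .
\]
The right hand side tends to $0$ as $n\to\infty$, since the spaces $H_n$ are pairwise orthogonal. Hence $W\perp K_\infty$, and so $J_\infty K\subseteq K_\infty\subseteq[IK]$.

The left module $\fA/I$ is the image of a finite sum of modules $K_v$ under a morphism, and this morphism vanishes on each $[IK_v]$. Therefore $J_\infty$ annihilates $\fA/I$, that is, $J_\infty\subseteq I$.
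\end{proof}

\section{Applications}\label{S:app}

\subsection{Hardy Algebras and Free Semigroupoid Algebras}

A \emph{realization} of a dual operator algebra $\fA$ is a weak*-closed algebra of operators $\fA_1$ with $\fA_1\simeq\fA$.

\begin{corollary}\label{C:hardy}
For a dual operator algebra $\fA$ the following are equivalent:
\begin{enumerate}
\item[\textup{(1)}] $\fA\simeq H^\infty(E)$ for some $\wa$-correspondence $E$;
\item[\textup{(2)}] $\fA$ has a semi-$\sigma$-Dirichlet realization, and it has a weak*-closed ideal $J$ with $J_\infty=0$ such that $\fA/J$ is completely isometrically isomorphic to a von Neumann algebra;
\item[\textup{(3)}] $\fA$ has a realization with property \textup{(U)}, and it has an ideal as in \textup{(2)}.
\end{enumerate}
\end{corollary}
\begin{proof}
For $(1)\Rightarrow(2)$ use an induced representation and $J=H^\infty_0(E)$. The Fourier coefficients of degree less than $n$ vanish on $J_n$, so $J_\infty=0$. The other implications are Lemma \ref{L:U} and Theorem \ref{T:hardy}.
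\end{proof}

For a cardinal $\kappa$, let $\fL_\kappa$ be the noncommutative analytic Toeplitz algebra on $\kappa$ generators, so that $\fL_0=\bbC$ and $\fL_1=H^\infty$.

\begin{corollary}\label{C:graph}
For a dual operator algebra $\fA$ the following are equivalent:
\begin{enumerate}
\item[\textup{(1)}] $\fA\simeq\fL_{\G,d}$ for some weighted graph $(\G,d)$;
\item[\textup{(2)}] $\fr(\fA)=0$ and $\fA$ has a semi-$\sigma$-Dirichlet realization;
\item[\textup{(3)}] $\fr(\fA)=0$ and $\fA$ has a realization with property \textup{(U)}.
\end{enumerate}
If these conditions hold and $\fA\cap\fA^*=\bbC1$, then $\fA\simeq\fL_\kappa$ for some $\kappa$.
\end{corollary}
\begin{proof}
The equivalences follow from Section \ref{S:pre} and Theorem \ref{T:graph}. The diagonal of $\fL_{\G,d}$ contains $\prod_vM_{d_v}$. If it is trivial, then $\G$ has a single vertex, of weight one.
\end{proof}

\subsection{Semi-Dirichlet Algebras}

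We now return to norm-closed algebras. Such an algebra is \emph{residually finite dimensional} if it is completely normed by its completely contractive finite dimensional representations.

\begin{theorem}\label{T:norm}
Let $\A$ be an operator algebra whose completely contractive representations have unique minimal Shilov coextensions, for example a semi-Dirichlet or a logmodular algebra. Then there are a weighted graph $(\G,d)$ and a completely contractive homomorphism $j\colon\A\to\fL_{\G,d}$ with the following properties.
\begin{enumerate}
\item[\textup{(1)}] For every $r$, the image of the unit ball of $M_r(\A)$ is weak*-dense in the unit ball of $M_r(\fL_{\G,d})$.
\item[\textup{(2)}] The map $\pi\mapsto\pi\circ j$ is a bijection from the weak*-continuous finite dimensional representations of $\fL_{\G,d}$ onto the bounded finite dimensional representations of $\A$. It preserves completely bounded norms.
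\item[\textup{(3)}] The map $j$ is completely isometric if and only if $\A$ is residually finite dimensional.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Theorem \ref{T:graph} to $\A^{**}$, and let $j$ be the restriction of the quotient map. Item (1) follows from Goldstine's theorem. A bounded finite dimensional representation of $\A$ extends uniquely to a weak*-continuous one of $\A^{**}$, which vanishes on $\fr(\A^{**})$. Together with (1) this gives (2). Item (3) follows from (2) and the last paragraph of Section \ref{S:pre}.
\end{proof}

\begin{corollary}\label{C:fd}
For a finite dimensional operator algebra $\A$ the following are equivalent:
\begin{enumerate}
\item[\textup{(1)}] $\A$ is completely isometrically isomorphic to the tensor algebra of a $\ca$-correspondence;
\item[\textup{(2)}] $\A$ is semi-Dirichlet;
\item[\textup{(3)}] the completely contractive representations of $\A$ have unique minimal Shilov coextensions.
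\end{enumerate}
\end{corollary}
\begin{proof}
The implication $(1)\Rightarrow(2)$ is in \cite{DK11}, and $(2)\Rightarrow(3)$ is Lemma \ref{L:U}. Assume (3). We have $\A=\A^{**}$ and $\fr(\A)=0$, so $\A\simeq\fL_{\G,d}$. As this algebra is finite dimensional, $\G$ is finite and has no cycles, and the Hardy algebra coincides with the tensor algebra.
\end{proof}

\begin{remark}
By Theorem \ref{T:norm}(2), an interpolation problem with finite dimensional data has the same optimal norm in $\A$ as in $\fL_{\G,d}$. Indeed, the quotient of $\A$ by a closed ideal of finite codimension is a quotient of $\A^{**}$, and hence of $\fL_{\G,d}$, completely isometrically.
\end{remark}

\subsection{Dirichlet Algebras}

Suppose that $\fA+\fA^*$ is weak*-dense in a von Neumann algebra, as for Arveson's subdiagonal algebras \cite{Arv67}. Then both $\fA$ and $\fA^*$ have property (U), by Lemma \ref{L:U}. The same holds for $\fA=\A^{**}$ when $\A$ is Dirichlet or logmodular, since these classes are closed under adjoints.

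\begin{theorem}\label{T:dirichlet}
Suppose that $\fA$ and $\fA^*$ have property \textup{(U)}. Then the correspondence $E$ of Theorem \ref{T:hardy} is a Hilbert bimodule, for every choice of $J$. Consequently $\fA/\fr(\fA)$ is a direct product of algebras of the following two kinds:
\begin{enumerate}
\item[\textup{(1)}] the block lower triangular operators on $\bigoplus_i\bbC^{d_i}$, where $i$ runs over an interval of $\bbZ$;
\item[\textup{(2)}] the functions $f\in M_{d_1+\dots+d_k}(H^\infty)$ such that $f(0)$ is block lower triangular, with diagonal blocks of sizes $d_1,\dots,d_k$.
\end{enumerate}
\end{theorem}
\begin{proof}
The map $a^*\mapsto\sigma(a)^*$ identifies $\fA^*/J^*$ with $M$. So Theorem \ref{T:hardy} also makes $E'=J^*/J_2^*$ a $\wa$-correspondence over $M$. The adjoint induces a conjugate linear bijection $\xi\mapsto\xi^\sharp$ from $E$ onto $E'$, with $(c\xi)^\sharp=\xi^\sharp c^*$ for $c\in M$. Realize $E$ and $E'$ as spaces of operators, as in the proof of that theorem. Then $\xi\mapsto(\xi^\sharp)^*$ is a linear complete isometry of $E$ onto $(E')^*$. A surjective complete isometry between ternary rings of operators preserves the product $xy^*z$ \cite[Corollary 4.4.6]{BLM04}. Therefore
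\[
\xi\sca{\eta,\zeta}=\sca{\xi^\sharp,\eta^\sharp}\zeta\qquad(\xi,\eta,\zeta\in E).
\]
So $E$ is a Hilbert bimodule with left inner product $\sca{\xi^\sharp,\eta^\sharp}$.

In particular, for the correspondence of $(\G,d)$ every rank one operator is a left multiplication. We now argue as in \cite[Section 3]{Kak13}. If two edges had the same source, some rank one operator would map the summand of the first nontrivially into that of the second. If two edges had the same range, some rank one operator would vanish on one of the two summands but not on the other. A left multiplication does neither. So the components of $\G$ are paths and cycles, and $\fL_{\G,d}$ is the product of their algebras.

For a path, the Fock space is the direct sum of the invariant subspaces $\bigoplus_{i\ge v}\bbC^{d_i}$ of the algebra in (1). For a cycle with vertices $1,\dots,k$, send the edge from $i$ to $i+1$ to the constant block in position $(i+1,i)$. Send the edge from $k$ to $1$ to $z$ times the block in position $(1,k)$. The Fock space becomes the direct sum over $v$ of the invariant subspaces
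\[
\Big\{g\in H^2(\bbC^{d_1+\dots+d_k}): g(0)\in\bigoplus_{i\ge v}\bbC^{d_i}\Big\}
\]
of the algebra in (2). In both cases the restriction to this direct sum is completely isometric, and its image is the Hardy algebra.
\end{proof}

\begin{example}
Let $\A$ be a Dirichlet or logmodular uniform algebra. Commutativity leaves only the factors $\bbC$ and $H^\infty$. The weak*-continuous characters of $H^\infty$ are the evaluations in the open disc, and characters of different factors are at distance $2$. So Theorem \ref{T:norm} shows that every Gleason part of $\A$ is a point or an analytic disc, which is the theorem of Wermer and Hoffman.

For the polynomial algebra on two tangent discs from \cite{Kak13}, the nontrivial parts are the two open discs. Its graph thus consists of two loops, together with an isolated vertex for each boundary point. This algebra is not a tensor algebra, but it embeds completely isometrically in $\fL_{\G,d}$ with weak*-dense unit ball.
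\end{example}

\subsection{A Counterexample in Infinite Dimensions}

We close by showing that the finite dimensionality used in Section \ref{S:graph} is essential. Let $c$ be multiplication by the variable on $H=L^2(0,1/2)$, and put
\[
\Gamma=\begin{bmatrix}1&c\\c&1\end{bmatrix},\qquad
\fA=\Gamma^{1/2}\big(\B(H)\oplus\B(H)\big)\Gamma^{-1/2}.
\]
This is a reflexive algebra with two nontrivial invariant subspaces, of the kind studied in \cite{AKL93}. The restrictions to these subspaces are weak*-continuous completely contractive representations onto type I factors, and they separate the points of $\fA$.

\begin{proposition}
The space $\fA+\fA^*$ is weak*-dense in $\B(H\oplus H)$, but $\fA$ is not isomorphic, in the sense of $\simeq$, to any Hardy algebra.
\end{proposition}
\begin{proof}
It suffices for the density to show that a selfadjoint trace class operator $Y$ annihilating $\fA$ is zero. The operator $X=\Gamma^{-1/2}Y\Gamma^{1/2}$ has zero diagonal blocks, say $X=\left[\begin{smallmatrix}0&x\\y&0\end{smallmatrix}\right]$. The operator
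\[
\Gamma^{1/2}Y\Gamma^{1/2}=\Gamma X=\begin{bmatrix}cy&x\\y&cx\end{bmatrix}
\]
is selfadjoint, so $y=x^*$, $cx^*=xc$ and $cx=x^*c$. Hence $c^2x=xc^2$, and the compact operator $x^*x$ commutes with $c^2$. As $c^2$ has no eigenvalues, we get $x=0$ and $Y=0$.

Suppose that $\fA\simeq H^\infty(E)$. Every weak*-closed ideal of $\fA$ equals its square, so $H^\infty_0(E)=0$. Then $\fA$ is isometrically isomorphic to a von Neumann algebra, and its central idempotent $\Gamma^{1/2}(1\oplus0)\Gamma^{-1/2}$ has norm one. This idempotent is therefore selfadjoint, which means that $1\oplus0$ commutes with $\Gamma$. That is false, since $c\ne0$.
\end{proof}

Thus Theorem \ref{T:graph} does not extend from finite dimensional representations to representations onto type I factors. Taking $J=0$, we also see that in Theorem \ref{T:hardy} it is not enough for $\fA/J$ to be completely boundedly isomorphic to a von Neumann algebra.

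\end{document}
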